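\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathcal P}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\TestF}{\mathrm{TestF}}

\title{Neumann heat flow as gradient flow for the entropy:\\
a proof without convexification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lierl and Sturm that, on a regularly
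$\kappa$-convex subset $Y$ of an RCD$^*(K,N)$-space, the Neumann heat flow is the
gradient flow for the Boltzmann entropy. Instead of changing the metric to make $Y$
convex, we extend densities beyond $Y$ and apply the HWI inequality of the ambient space.
\end{abstract}

\section{Introduction}

In all that follows, $(X,d)$ is a complete, locally compact geodesic space, $m$ is a
locally finite Borel measure with full support, and $(X,d,m)$ satisfies RCD$^*(K,N)$
for some $K\in\R$ and $N<\infty$. Such a space carries the \emph{Boltzmann entropy}
\[
\Ent_m(\mu)=\int\rho\log\rho\,dm\quad\text{if }\mu=\rho m,\qquad
\Ent_m(\mu)=\infty\quad\text{if }\mu\not\ll m,
\]
on the Wasserstein space $(\P_2(X),W_2)$, and the \emph{Cheeger energy} $\Ch$ on
$L^2(X,m)$. Ambrosio, Gigli, and Savar\'e \cite{AGS14}, extending the Euclidean result
of Jordan, Kinderlehrer, and Otto \cite{JKO}, showed that these two functionals have the
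same gradient flow. Their proof uses the $K$-convexity of the entropy.

A closed subset $Y\subset X$, with its length distance $d_Y$ and the measure $m_Y=m|_Y$,
has its own entropy and its own Cheeger energy $\Ch_Y$. The gradient flow for $\Ch_Y$ is
the Neumann heat flow. If $Y$ is not convex, the entropy is in general not semiconvex.
Lierl and Sturm \cite{LS} proved that the two flows agree nevertheless, and we give a
simpler proof of their result.

\begin{theorem}\label{thm:main}
Let $Y\subset X$ be regularly $\kappa$-convex for some $\kappa\le0$, with $m(Y)>0$. Let
$f_0\in L^2(Y,m_Y)$ with $f_0m_Y\in\P_2(Y)$. For curves starting in $f_0$, the following
are equivalent:
\begin{enumerate}
\item $(f_t)$ is a gradient flow for $\Ch_Y$ in $L^2(Y,m_Y)$;
\item $(f_tm_Y)$ is a gradient flow for $\Ent_{m_Y}$ in $(\P_2(Y),W_{2,d_Y})$.
\end{enumerate}
In particular, $\Ent_{m_Y}$ has exactly one gradient flow starting in $f_0m_Y$.
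\end{theorem}

This is \cite[Theorem 1.1]{LS} in its precise form \cite[Theorem 4.12]{LS}, except that
we do not assume $d_Y<\infty$ or $Y=\overline{Y^o}$. The hypothesis on $Y$ says that
$Y=\{V\le0\}$ for a $\kappa$-convex function $V$ with bounded Hessian and with slope
bounded below just outside $Y$; see Definition \ref{def:reg}. We deduce the theorem from
a family of HWI inequalities on $Y$. For $n\ge0$ and $u\in\Dom(\Ch_Y)$ put
\begin{equation}\label{eq:In}
I_n(u):=\int_Y|D_Yu|_*^2\,dm+C_0\int_{\{V<0\}}e^{c_0nV}\big(u^2+|D_Yu|_*^2\big)\,dm .
\end{equation}

\begin{theorem}\label{thm:HWI}
For $Y$ as above there are constants $c_0,C_0>0$ such that
\[
\Ent_{m_Y}(\mu)-\Ent_{m_Y}(\nu)\le 2\sqrt{I_n(u)}\;W_2(\mu,\nu)
+\frac{|K|+n|\kappa|}2\,W_2(\mu,\nu)^2
\]
for all $n\ge0$ and all $\mu,\nu\in\Dom(\Ent_{m_Y})$ with $\mu=u^2m_Y$,
$0\le u\in\Dom(\Ch_Y)$.
\end{theorem}

The idea is to extend $u$ to $X$ and to add the resulting exterior mass to \emph{both}
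$\mu$ and $\nu$. This leaves the difference of the entropies unchanged and does not
increase the distance. We then apply the HWI inequality on $X$ with the reference measure
$m_n:=e^{-nV_+}m$. For large $n$, the weight suppresses the Fisher information of the
added mass. It also spoils the curvature bound, but this only affects the quadratic term,
which the slope of the entropy does not see.

\medskip

The proof in \cite{LS} goes through a Convexification Theorem, which is based on
EVI-gradient flows for $V$. It then uses Han's curvature bounds for conformal changes of
RCD-spaces \cite{Han}, the local-to-global theorem, and a limit of conformal metrics.
Convexification was developed further in \cite{HS,St20}. Casteras, Flaim, and Monsaingeon
\cite{CFM} avoid it on smooth compact manifolds with boundary: they show that the square
root of the Fisher information is an upper gradient of the entropy, using Sturm's
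estimates for the Neumann semigroup \cite{St25}. We need none of these tools. With
\cite{LS} we share the last step, an appeal to the general identification theorem of
\cite{AGS14}.

Several of our ingredients are classical. The HWI inequality is due to Otto and Villani
\cite{OV}. Confining potentials are a standard approximation of reflection \cite{LiSz},
and the measures $e^{-tV}m$ appear for another purpose in \cite[Lemma 2.8]{LS}. Our
extension operator is a continuous variant of the Whitney-type reflections in
\cite{Jones,BS}. We estimate its gradient by the transport argument used for Poincar\'e
inequalities in \cite{LV,Raj}.

\medskip

Section 2 shows that $V$ decreases at a definite rate from points near $\partial Y$. In
Section 3 we use this to write down the extension operator. Section 4 contains the proofs
of both theorems and the statements of the general results on slopes that they use.

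\subsection{Some preliminaries}

\subsubsection*{Gradients and gradient flows}

Distances may take the value $\infty$. For a function $F$ on a metric space, the
\emph{pointwise Lipschitz constant} and the \emph{descending slope} are
\[
|DF|(y)=\limsup_{x\to y}\frac{|F(y)-F(x)|}{d(x,y)},\qquad
|D^-F|(y)=\limsup_{x\to y}\frac{[F(y)-F(x)]_+}{d(x,y)} .
\]
A function $g$ is an \emph{upper gradient} of $F$ if
$|F(y_1)-F(y_0)|\le\int_0^1g(y_t)|\dot y_t|\,dt$ for every absolutely continuous curve
$(y_t)_{t\in[0,1]}$ in $\Dom(F)=\{|F|<\infty\}$. A \emph{gradient flow} (in the EDE-sense)
is a locally absolutely continuous curve in $\Dom(F)$ with
\[
F(y_0)=F(y_t)+\frac12\int_0^t|\dot y_s|^2\,ds+\frac12\int_0^t|D^-F|^2(y_s)\,ds
\qquad\forall t\ge0 .
\]

The Cheeger energy is the $L^2$-relaxation of $\frac12\int|Df|^2dm$ from the Lipschitz
functions. It equals $\frac12\int|Df|_*^2dm$, where $|Df|_*$ is the minimal relaxed
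gradient. For each $f\in W^{1,2}:=\Dom(\Ch)$ there are bounded Lipschitz functions $f_j$
with
\begin{equation}\label{eq:approx}
f_j\to f\quad\text{and}\quad|Df_j|\to|Df|_*\quad\text{strongly in }L^2,
\end{equation}
see \cite[Lemma 4.3]{AGS14}. Being convex and lower semicontinuous, $\Ch$ has a unique
Hilbertian gradient flow starting in any $f_0\in L^2$. All this applies to $(Y,d_Y,m_Y)$
as well, where we write $|D_Yf|$, $|D_Yf|_*$, and $\Ch_Y$.

Fix $o\in X$. We let $\P_2(Y)$ be the set of probability measures on $Y$ with
$\int d^2(o,\cdot)\,d\mu<\infty$. The measures with finite second $d_Y$-moment lie in
$\P_2(Y)$, and this property passes to all measures at finite $W_{2,d_Y}$-distance. So
Theorem \ref{thm:main} covers either reading of the moment condition. Note that
$W_2\le W_{2,d_Y}$.

\subsubsection*{The curvature-dimension condition}

We use the following standard consequences of RCD$^*(K,N)$.

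\begin{itemize}
\item[(A)] The space satisfies CD$(K,\infty)$: any two measures in $\Dom(\Ent_m)$ are
joined by a $W_2$-geodesic along which $\Ent_m$ is $K$-convex. It is locally doubling:
$m(B_{2s}(x))\le C(K,N,R)\,m(B_s(x))$ for $x\in X$ and $s\le R$. See \cite[Section 3]{EKS}.

\item[(B)] $\int e^{-Cd^2(o,\cdot)}dm<\infty$ for some $C$ \cite[Theorem 4.24]{St06}.
Hence $(\rho\log\rho)_-$ is integrable whenever $\rho m$ is a finite measure with finite
second moment, and $\Ent_m$ is lower semicontinuous on $(\P_2(X),W_2)$
\cite[Section 7]{AGS14}.

\item[(C)] Let $\rho_0,\rho_1\le\lambda$ be probability densities that vanish outside a
common set of diameter at most $1$. Then there is a probability measure $\pi$ on geodesics
$\gamma:[0,1]\to X$ under which $\gamma_0$ has law $\rho_0m$, $\gamma_1$ has law
$\rho_1m$, and each $\gamma_t$ has law $\le e^{|K|/12}\lambda\,m$ \cite[Theorem 1.3]{Raj}.

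\item[(D)] $|Df|=|Df|_*$ a.e.\ for Lipschitz $f$. This is \cite[Theorem 6.1]{Ch}, which
applies by (A) and the Poincar\'e inequality \cite[Theorem 1.2]{Raj}. A continuous
$f\in W^{1,2}$ with $|Df|_*\le L$ a.e.\ is $L$-Lipschitz \cite[Theorem 6.2]{AGSDuke}.
\end{itemize}

The form $2\Ch$ has a generator $\Delta$ and a carr\'e du champ $\Gamma$, with
$\Gamma(f):=\Gamma(f,f)=|Df|_*^2$. The latter is local and obeys the chain and Leibniz
rules. Put
\[
\TestF(X)=\{f\in\Dom(\Delta)\cap L^\infty:\ \Gamma(f)\in L^\infty,\ \Delta f\in W^{1,2}\}.
\]
For $f,V\in\TestF(X)$ one has $\Gamma(f),\Gamma(V,f)\in W^{1,2}$ \cite[Lemma 3.2]{Sav},
and
\[
\Hess_V(\nabla f,\nabla f):=\Gamma(f,\Gamma(V,f))-\tfrac12\Gamma(V,\Gamma(f)).
\]

\section{Descent}

The goal of this section is to find, at every small scale, points well inside $Y$ near any
given point of $\partial Y$.

\subsection{Regularly $\kappa$-convex sets}

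A function $V:X\to\R$ is \emph{$\kappa$-convex} if, along every geodesic
$\gamma:[0,1]\to X$,
\begin{equation}\label{eq:convex}
V(\gamma_t)\le(1-t)V(\gamma_0)+tV(\gamma_1)-\frac\kappa2\,t(1-t)\,d^2(\gamma_0,\gamma_1).
\end{equation}

\begin{definition}\label{def:reg}
A set $Y\subset X$ is \emph{regularly $\kappa$-convex} if $Y=\{V\le0\}$ for a continuous
$\kappa$-convex function $V\in\TestF(X)$ such that, for some constants $C_2,C_3$,
\begin{enumerate}
\item $\lim_{r\to0}\inf_{\{0<V\le r\}}|DV|\ge1$,
\item $\Delta V\le C_2$,
\item $\Hess_V(\nabla f,\nabla f)\le C_3\Gamma(f)$ for all $f\in\TestF(X)$.
\end{enumerate}
\end{definition}

In \cite[Definition 3.4]{LS}, such a function with $V>-\varepsilon$ is required for every
$\varepsilon\in(0,1]$. We need only one function $V$, which we now fix. By (D), and by
(iii) with $f=V$, there is $\Lambda\ge\max\{1,|\kappa|\}$ such that
\begin{equation}\label{eq:Lambda}
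V\text{ is $\Lambda$-Lipschitz},\qquad\Delta V\le\Lambda,\qquad
\Gamma(V,\Gamma(V))\le\Lambda\,\Gamma(V).
\end{equation}
By (i) and (D), we can fix $0<r\le1/(200\Lambda^2)$ such that
\[
\Gamma(V)\ge\tfrac34\quad\text{a.e.\ on }U:=\{0<V<r\}.
\]
Note that $\partial Y\subset\overline U\cap\{V=0\}$. In Sections 2 and 3, $C$ denotes
constants that depend only on $K,N,\Lambda,r$.

\subsection{The descent lemma}

\begin{lemma}\label{lem:descent}
For every $x\in\overline U$ and $0<s\le6r$ there is $z\in X$ with $d(x,z)=s$ and
$V(z)\le V(x)-s/2$.
\end{lemma}

\begin{proof}
Closed balls are compact, so it suffices to treat $x\in U$. We prove a minimum principle
for $G:=V+\frac12d(x,\cdot)$ on $B:=B_s(x)$, using the weight
\[
\theta:=\big(\Gamma(V)-\Lambda V-\tfrac12\big)_+\in W^{1,2}\cap L^\infty .
\]
We have $\theta>0$ a.e.\ on $U$, and $\Gamma(V,\theta)\le0$ a.e.\ by \eqref{eq:Lambda} and
the chain rule. Since $V\ge-6\Lambda r$ on $B$, we have
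$\Gamma(V)\ge\frac12-6\Lambda^2r\ge\frac49$ a.e.\ on $B\cap\{\theta>0\}$. On this set,
therefore,
\[
\Gamma(G,V)\ge|DV|_*\big(|DV|_*-\tfrac12\big)\ge\tfrac19\quad\text{a.e.}
\]

Suppose the claim fails, that is, $G>V(x)$ on the compact set $\{d(x,\cdot)=s\}$. Let $a$
be the essential infimum of $G$ on $B$ with respect to $\theta m$. As $\theta>0$ a.e.\ near
$x$, we have $a\le G(x)=V(x)$. Hence, for small $\varepsilon>0$, the function
$\psi:=1_B\,(a+\varepsilon-G)_+$ is Lipschitz with compact support in $B$. By the choice of
$a$, it satisfies $\psi\le\varepsilon$ $\theta m$-a.e.\ and $\int_{\{\psi>0\}}\theta\,dm>0$.
Integration by parts gives
\[
\frac19\int_{\{\psi>0\}}\theta\,dm\le-\int\theta\,\Gamma(\psi,V)\,dm
=\int\psi\,\theta\,\Delta V\,dm+\int\psi\,\Gamma(\theta,V)\,dm
\le\Lambda\varepsilon\int_{\{\psi>0\}}\theta\,dm .
\]
This is impossible for $\varepsilon<1/(9\Lambda)$.
\end{proof}

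\begin{corollary}\label{cor:boundary}
\begin{enumerate}
\item $m(\partial Y)=0$.
\item $d_Y(x,y)\le3d(x,y)$ for all $x\in\partial Y$ and $y\in Y$ with $d(x,y)\le r$.
\item $d_Y$ is complete and induces the same topology on $Y$ as $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The lemma gives $|DV|\ge\frac12$ on $\partial Y$, whereas $|DV|=|DV|_*=0$ a.e.\ on
$\{V=0\}$.

(ii) Take $z$ from the lemma with $s=d(x,y)>0$. A geodesic $\gamma$ from $z$ to $x$ or to
$y$ has length at most $2s$. It stays in $Y$, since \eqref{eq:convex} gives
$V(\gamma_t)\le(1-t)(-s/2+2\Lambda s^2)\le0$.

(iii) If $x\in Y^o$, then $d_Y(x,\cdot)=d(x,\cdot)$ near $x$. With (ii) and $d\le d_Y$,
this identifies the topologies. A $d_Y$-Cauchy sequence converges in $(Y,d)$, hence in
$(Y,d_Y)$.
\end{proof}

\section{Extension}

We now extend functions from $Y$ to $X$. The value at $x\in U$ will be an average over a
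part of $Y$ whose size and depth are comparable to $V(x)$.

\subsection{Averages inside $Y$}

For $x\in U$ put
\[
k_x(y):=\big(\min\{-V(x)-V(y),\ 7V(x)-d(x,y)\}\big)_+,\qquad
p_x:=\frac{k_x}{\int k_x\,dm},\qquad Au(x):=\int_Yu\,p_x\,dm .
\]
The denominator is positive by \eqref{eq:mass} below. We compare $A$ with the cruder
average
\[
Mg(x):=\frac1{m(B_{V(x)}(x))}\int_{T_x}g\,dm,\qquad
T_x:=\big\{y:\ d(x,y)\le16V(x),\ V(y)\le-\tfrac14V(x)\big\}\subset Y^o .
\]
By doubling, $M1\le C$, and so $(Mg)^2\le C\,M(g^2)$.

\begin{lemma}\label{lem:A}
For $x\in U$ we have $|Au|(x)\le C\,M|u|(x)$. If $u$ is $d_Y$-Lipschitz, then also
\[
|D(Au)|(x)\le C\,M|D_Yu|(x).
\]
\end{lemma}

\begin{proof}
Write $h=V(x)$ and $b=m(B_h(x))$. Lemma \ref{lem:descent} with $s=6h$ gives a point $z$
with $d(x,z)=6h$ and $k_x(z)\ge h$. As $k_x$ is $\Lambda$-Lipschitz, $k_x\ge h/2$ on
$B_{h/(2\Lambda)}(z)$. By doubling,
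\begin{equation}\label{eq:mass}
\int k_x\,dm\ge hb/C .
\end{equation}
Since $k_x\le7h\,1_{T_x}$, the first claim follows.

Let $\delta:=d(x,x')$ be small compared with $h$. Then $|k_{x'}-k_x|\le8\Lambda\delta$, and
both kernels vanish outside
\[
S:=\{y:\ d(x,y)\le8h,\ V(y)\le-h/2\}.
\]
Using $m(S)\le Cb$, $k_x\le7h$, and \eqref{eq:mass}, we find that $\sigma:=p_{x'}-p_x$
satisfies
\[
|\sigma|\le\frac{C\delta}{hb}\,1_S,\qquad\int\sigma\,dm=0 .
\]
A geodesic with endpoints in $S$ has length at most $16h$ and stays within distance $16h$
of $x$. Along it, $V\le-h/2+32\Lambda h^2\le-h/4$ by \eqref{eq:convex}. Thus it lies in
$T_x$.

We may assume $\alpha:=\int\sigma_+\,dm>0$. Let $\pi$ be given by (C) for the densities
$\sigma_-/\alpha$ and $\sigma_+/\alpha$. Then
\begin{align*}
|Au(x')-Au(x)|&=\alpha\,\Big|\int\big(u(\gamma_1)-u(\gamma_0)\big)\,d\pi(\gamma)\Big|
\le16h\,\alpha\int_0^1\!\!\int|D_Yu|(\gamma_t)\,d\pi(\gamma)\,dt\\
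&\le Ch\,\|\sigma\|_\infty\int_{T_x}|D_Yu|\,dm\le C\delta\,M|D_Yu|(x).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:M}
Let $c_0=1/(16\Lambda)$. For every Borel function $g\ge0$ on $Y$ and every $n\ge0$,
\[
\int_UMg\;e^{-nV}dm\le C\int_{\{V<0\}}g\;e^{c_0nV}dm .
\]
\end{lemma}

\begin{proof}
If $y\in T_x$, then $\frac14V(x)\le|V(y)|\le16\Lambda V(x)$. Hence
$e^{-nV(x)}\le e^{c_0nV(y)}$, and $x$ lies in the closed ball $B^y$ of radius $64|V(y)|$
around $y$. Moreover, $m(B^y)\le C\,m(B_{V(x)}(x))$ by doubling. For each $y$ with
$V(y)<0$ we thus have
\[
\int_{\{x\in U:\,y\in T_x\}}\frac{e^{-nV(x)}}{m(B_{V(x)}(x))}\,dm(x)\le Ce^{c_0nV(y)} .
\]
Multiply by $g(y)$ and apply Fubini's theorem.
\end{proof}

\subsection{Energy control for the extension}

Let $\chi:=(1-2V/r)_+$ and define
\[
Eu:=u\ \text{ on }Y,\qquad Eu:=\chi\,Au\ \text{ on }U,\qquad Eu:=0\ \text{ on }\{V\ge r\}.
\]
The operator $E$ is linear and preserves non-negativity. Recall that $m_n=e^{-nV_+}m$, so
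that $m_n=m$ on $Y$. Let $\Ch_n$ be the Cheeger energy of $(X,d,m_n)$.

\begin{proposition}\label{prop:ext}
There is $C_0>0$ such that the following holds for all $n\ge0$.
\begin{enumerate}
\item $2\,\Ch_n(Eu)\le I_n(u)$ for all $u\in\Dom(\Ch_Y)$, with $I_n$ as in \eqref{eq:In}.
\item If $u\ge0$ and $u^2m_Y\in\Dom(\Ent_{m_Y})$, then $(Eu)^2m_n$ is a finite measure with
finite second moment, and $(Eu)^2\log(Eu)^2\in L^1(X,m_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For convex non-decreasing $\Psi:[0,\infty)\to[0,\infty)$, Jensen's inequality and
Lemma \ref{lem:A} give
\begin{equation}\label{eq:Jensen}
\Psi(|Eu|)\le A\Psi(|u|)\le C\,M\Psi(|u|)\quad\text{on }U .
\end{equation}
Taking $\Psi(t)=t^2$ and using Lemma \ref{lem:M}, we see that $E:L^2(Y,m_Y)\to L^2(X,m_n)$
is bounded.

(i) By \eqref{eq:approx} and the lower semicontinuity of $\Ch_n$, it suffices to show that,
for bounded $d_Y$-Lipschitz $u\in L^2(Y,m_Y)$, the function $Eu$ is Lipschitz and
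\begin{equation}\label{eq:energy}
\int_X|D(Eu)|^2dm_n\le\int_Y|D_Yu|^2dm
+C_0\int_{\{V<0\}}e^{c_0nV}\big(u^2+|D_Yu|^2\big)\,dm .
\end{equation}
We have $|D(Eu)|=|D_Yu|$ on $Y^o$ and $|D(Eu)|=0$ on $\{V\ge r\}$. On $U$,
Lemma \ref{lem:A} gives
\[
|D(Eu)|^2\le C\,M\big(u^2+|D_Yu|^2\big).
\]
Since $m(\partial Y)=0$, Lemma \ref{lem:M} yields \eqref{eq:energy}.

These estimates also show that $|D(Eu)|$ is bounded on $X\setminus\partial Y$. Let
$x_0\in\partial Y$, let $x$ be close to $x_0$, and let $L$ be the Lipschitz constant of $u$.
If $x\in Y$, then $|u(x)-u(x_0)|\le3L\,d(x,x_0)$ by Corollary \ref{cor:boundary}(ii). If
$x\in U$, then $V(x)\le\Lambda d(x,x_0)$, so $p_x$ is concentrated on points of $Y$ within
distance $8\Lambda d(x,x_0)$ of $x_0$. The same corollary gives
\[
|Eu(x)-u(x_0)|\le|Au(x)-u(x_0)|+(1-\chi(x))\|u\|_\infty
\le C\,(L+\|u\|_\infty)\,d(x,x_0).
\]
Hence $|D(Eu)|$ is bounded on all of $X$. As $X$ is geodesic, $Eu$ is Lipschitz.

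(ii) For $y\in T_x$ we have $d(o,x)\le1+d(o,y)$. Thus
$d^2(o,\cdot)(Eu)^2\le C\,M\big((1+d(o,\cdot))^2u^2\big)$ on $U$, and the second moment is
finite by Lemma \ref{lem:M}. The negative part of $(Eu)^2\log(Eu)^2$ is then integrable by
(B). For the positive part, use \eqref{eq:Jensen} with $\Psi(t)=t^2(\log t^2)_+$ and
Lemma \ref{lem:M}.
\end{proof}

\section{The gradient flow for the entropy on $Y$}

We now prove the two theorems. The general facts on slopes that we quote are stated in
Section \ref{ssec:facts}.

\subsection{The HWI inequality on $Y$}

\begin{proof}[Proof of Theorem \ref{thm:HWI}]
Since $\kappa\le0$, the function $V_+=\max\{V,0\}$ is $\kappa$-convex. Every $W_2$-geodesic
is a superposition of geodesics in $X$ \cite[Corollary 7.22]{Vil}, so $\int V_+\,d\mu_t$ is
$\kappa$-convex along it. As $\Ent_{m_n}(\cdot)=\Ent_m(\cdot)+n\int V_+\,d(\cdot)$, the
space $(X,d,m_n)$ satisfies CD$(-K_n,\infty)$ with $K_n:=|K|+n|\kappa|$.

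Put
\[
\eta:=1_{X\setminus Y}(Eu)^2m_n,\qquad a:=1+\eta(X),\qquad
\tilde\mu:=\frac{\mu+\eta}a=\frac{(Eu)^2}a\,m_n,\qquad\tilde\nu:=\frac{\nu+\eta}a .
\]
By Proposition \ref{prop:ext}(ii), both $\tilde\mu$ and $\tilde\nu$ lie in
$\Dom(\Ent_{m_n})$. The measure $\eta$ lives outside $Y$, and $m_n=m$ on $Y$. Therefore
\[
\Ent_{m_n}(\tilde\mu)-\Ent_{m_n}(\tilde\nu)
=\frac1a\big(\Ent_{m_Y}(\mu)-\Ent_{m_Y}(\nu)\big).
\]
Transporting $\mu$ to $\nu$ and leaving $\eta$ in place shows that
$W_2(\tilde\mu,\tilde\nu)^2\le W_2(\mu,\nu)^2/a$. Finally,
$8\,\Ch_n(Eu/\sqrt a)\le4I_n(u)/a$ by Proposition \ref{prop:ext}(i). The HWI inequality on
$(X,d,m_n)$, Proposition \ref{prop:HWIX}, now gives
\[
\frac1a\big(\Ent_{m_Y}(\mu)-\Ent_{m_Y}(\nu)\big)
\le\frac2a\sqrt{I_n(u)}\;W_2(\mu,\nu)+\frac{K_n}{2a}\,W_2(\mu,\nu)^2 .\qedhere
\]
\end{proof}

\subsection{Identification with the Neumann heat flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
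By Corollary \ref{cor:boundary}(iii) and (B), the space $(Y,d_Y,m_Y)$ fits the setting of
Propositions \ref{prop:lower} and \ref{prop:ident}, with $w^2=c_1+c_2\,d^2(o,\cdot)$ for
large constants $c_1,c_2$. For this weight, $\P_w(Y)=\P_2(Y)$. Write $\Ent=\Ent_{m_Y}$ and
take slopes with respect to $W_{2,d_Y}$. Since $W_2\le W_{2,d_Y}$, Theorem \ref{thm:HWI}
remains true with $W_{2,d_Y}$ in place of $W_2$. We check the two hypotheses of
Proposition \ref{prop:ident}.

\smallskip
\emph{The squared slope is the Fisher information.} Let $\mu=u^2m_Y\in\Dom(\Ent)$ with
$u\ge0$. If $u\in\Dom(\Ch_Y)$, then letting $\nu\to\mu$ in Theorem \ref{thm:HWI} gives
$|D^-\Ent|^2(\mu)\le4I_n(u)$ for every $n$. By dominated convergence,
$I_n(u)\to2\,\Ch_Y(u)$ as $n\to\infty$. Together with Proposition \ref{prop:lower}, this
proves
\begin{equation}\label{eq:slope}
|D^-\Ent|^2(\mu)=8\,\Ch_Y(u),
\end{equation}
where both sides are infinite if $u\notin\Dom(\Ch_Y)$.

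\smallskip
\emph{The slope is an upper gradient.} We argue as in \cite[Corollary 2.4.10]{AGS08}. Let
$(\mu_t)_{t\in[0,1]}$ be an absolutely continuous curve in $\Dom(\Ent)$ with
$\int_0^1|D^-\Ent|(\mu_t)|\dot\mu_t|\,dt<\infty$. Its image $\mathcal K$ is compact, hence
bounded. By Theorem \ref{thm:HWI} with $n=0$ and by \eqref{eq:slope}, there is a constant
$C_{\mathcal K}$ such that
\[
\Ent(\mu)-\Ent(\nu)\le C_{\mathcal K}\big(1+|D^-\Ent|(\mu)\big)\,W_{2,d_Y}(\mu,\nu)
\qquad\forall\mu\ne\nu\in\mathcal K .
\]
The entropy is lower semicontinuous on $\mathcal K$ by (B). So Proposition \ref{prop:global}
applies on $\mathcal K$ and yields
$|\Ent(\mu_1)-\Ent(\mu_0)|\le\int_0^1|D^-\Ent|(\mu_t)|\dot\mu_t|\,dt$.

\smallskip
The theorem now follows from Proposition \ref{prop:ident}.
\end{proof}

\begin{remark}
The moment condition on $f_0m_Y$ is stated in \cite[Theorem 4.12]{LS} and left implicit in
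\cite[Theorem 1.1]{LS}. It cannot simply be dropped. Take $X=Y=\R$ and $V=0$, and let $f_0$
be the indicator function of $\bigcup_{j\ge3}[j,\,j+c/(j\log^2j)]$, with $c$ chosen so that
$\int f_0\,dx=1$. Its entropy is $0$. For $t>0$ we have $f_t\le1$, and $f_t(x)$ is
comparable to $1/(x\log^2x)$ as $x\to+\infty$. Hence $\int f_t\log f_t\,dx=-\infty$, and the
heat flow leaves the domain of the entropy at once.
\end{remark}

\subsection{General facts on slopes}\label{ssec:facts}

The first fact is the HWI inequality under a curvature bound. It combines the identity
$|D^-\Ent_{m'}|^2(v^2m')=8\,\Ch'(v)$ from \cite[Theorem 9.3(i)]{AGS14} with the
$K'$-convexity of the entropy along a geodesic from $\mu$ to $\nu$.

\begin{proposition}\label{prop:HWIX}
Let $(X,d,m')$ satisfy CD$(K',\infty)$, and let $\Ch'$ be its Cheeger energy. If
$\mu=v^2m'$ and $\nu$ lie in $\Dom(\Ent_{m'})\subset\P_2(X)$ and $0\le v\in\Dom(\Ch')$, then
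\[
\Ent_{m'}(\mu)-\Ent_{m'}(\nu)\le\sqrt{8\,\Ch'(v)}\;W_2(\mu,\nu)-\frac{K'}2\,W_2(\mu,\nu)^2 .
\]
\end{proposition}

The remaining facts involve no curvature assumption.

\begin{proposition}[{\cite[Theorem 1.2.5]{AGS08}}]\label{prop:global}
Let $F$ be a real-valued lower semicontinuous function on a complete metric space, with
global slope $g(y):=\sup_{x\ne y}[F(y)-F(x)]_+/d(x,y)$. Let $(y_t)_{t\in[0,1]}$ be
absolutely continuous with $\int_0^1g(y_t)|\dot y_t|\,dt<\infty$. Then $t\mapsto F(y_t)$ is
absolutely continuous and $|\frac d{dt}F(y_t)|\le|D^-F|(y_t)|\dot y_t|$ for a.e.\ $t$.
\end{proposition}

Now let $Z$ be a Polish space whose topology is induced by a complete, possibly infinite
distance $d_Z$. Let $m_Z$ be a Borel measure with $\int e^{-w^2}dm_Z\le1$ for some Lipschitz
function $w\ge0$. Consider $\Ent_{m_Z}$ on the space $\P_w(Z)$ of probability measures with
$\int w^2d\mu<\infty$, equipped with $W_{2,d_Z}$.

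\begin{proposition}[{\cite[Theorem 7.4]{AGS14}}]\label{prop:lower}
For all $\mu=u^2m_Z\in\Dom(\Ent_{m_Z})$ with $u\ge0$,
\[
8\,\Ch_Z(u)\le|D^-\Ent_{m_Z}|^2(\mu).
\]
\end{proposition}

\begin{proposition}[{\cite[Theorems 7.6 and 8.5]{AGS14}}]\label{prop:ident}
Suppose that equality holds in Proposition \ref{prop:lower} for all
$\mu\in\Dom(\Ent_{m_Z})$, and that $|D^-\Ent_{m_Z}|$ is an upper gradient of $\Ent_{m_Z}$.
Let $f_0\in L^2(Z,m_Z)$ with $f_0m_Z\in\P_w(Z)$, and let $(f_t)$ be the gradient flow for
$\Ch_Z$ starting in $f_0$. Then $(f_tm_Z)$ is a gradient flow for $\Ent_{m_Z}$, and it is the
only one starting in $f_0m_Z$.
\end{proposition}

Here Theorem 7.6 of \cite{AGS14} converts the assumed equality into the lower semicontinuity
of the slope that Theorem 8.5 requires.

\end{document}
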